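\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Ch}{\mathrm{C}}
\newcommand{\ti}[1]{\tilde{#1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\trd}{trd}

\title{Semisimple characters for $\GL_m(D)$ via direct sums}
\author{Claude}
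\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an inner form of $\GL_n$ over a non-Archimedean local field. We give a short proof of
Skodlerack's classification of the intertwining classes of full semisimple characters of $G$ by
endo-parameters, and of his matching theorem and his theorem on intertwining and conjugacy. We show
first that any two semisimple characters of the same level are restrictions of a single one, defined on
the direct sum of the two vector spaces. The theorems are then read off from the self-intertwining of
this character. The main tool is the double centralizer theorem in an associated graded algebra.
MSC2020 [22E50] [16W50]
\end{abstract}

\section{Introduction}

Semisimple characters describe the wild part of the smooth representations of $G=\GL_D(V)$, where $D$
is a central division algebra over a non-Archimedean local field $F$. They generalize the simple
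characters of Bushnell--Kutzko \cite{BK} and S\'echerre \cite{Se1}, and are due to Stevens \cite{St05}
for $D=F$ and to Skodlerack \cite{Sk} in general. A semisimple character $\theta$ is attached to a
stratum, which consists of a lattice sequence $\Lambda$, an integer $r\geq0$ and an element $\beta$
generating a product of fields. It is called full if $r=0$. The idempotents of $F[\beta]$ cut $\theta$
into simple characters $\theta_i$. In the full case the endo-classes of the $\theta_i$, with suitable
multiplicities, form the endo-parameter of $\theta$. We reprove the main results of \cite{Sk}, for
all $F$ and $D$, and we keep their names.

\begin{theorem}[\textbf{2nd Main Theorem \ref{thmSecond}}]
Two full semisimple characters of $G$ intertwine if and only if they have the same endo-parameter, and
every endo-parameter for $G$ occurs.
\end{theorem}

\begin{theorem}[\textbf{Matching Theorem \ref{thmMatching}, 1st Main Theorem \ref{thmFirst}}]
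Let $\theta,\theta'$ be intertwining semisimple characters with the same $r$ and the same period. Then
there is a unique matching $\zeta$ of their blocks, and a canonical isomorphism $\bar\zeta$ between their
residue algebras. If $t\in G$ carries $\Lambda$ to a translate of $\Lambda'$ and induces $\zeta$ and
$\bar\zeta$, then an element of $tP(\Lambda)$ conjugates $\theta$ to $\theta'$.
\end{theorem}

For $D=F$ these theorems are due to Skodlerack--Stevens \cite{SkSt} and Kurinczuk--Skodlerack--Stevens
\cite{KSS}. For general $D$ we know of no proof other than that of \cite{Sk}, which is still the one
quoted in \cite{HKSS}. It starts from the split case and from ``intertwining implies conjugacy'' for
simple characters \cite{BK,Gr,BSS}. It studies embeddings of buildings, proves matching and conjugacy
for strata, computes the intertwining of transfers, and extends the translation principle of \cite{SS6}.
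An induction with derived characters then gives the matching. At the very end the translation principle
is used, as in \cite[Lemma 12.7]{KSS}, to add semisimple characters, in order to realize a given
endo-parameter. We reverse this order and prove the statement on sums first.

\begin{theorem}[\textbf{Sum Theorem \ref{thmSum}}]
Finitely many semisimple characters on spaces $V^j$, with the same $r$ and the same period, are the
restrictions of a semisimple character on $\bigoplus_jV^j$.
\end{theorem}

Thus any two semisimple characters $\theta,\theta'$ can be defined by one element $\ti\beta$. They turn out to
intertwine exactly when $V$ and $V'$ are isomorphic $F[\ti\beta]\otimes D$-modules, and the main
theorems become linear algebra.

The new ingredient which makes a direct proof of the Sum Theorem possible is a criterion,
Theorem \ref{thmCriterion}. We attach to every stratum a graded algebra $\fg$, its approximate centralizer.
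If $\fg$ contains the graded centralizer of some product of fields, then the stratum is equivalent to a
semisimple one. This condition can be checked on the intertwining of a character, and it passes to direct
sums. It replaces the translation principle, the diagonalization theorems and the matching of strata.
Direct sums have been used before to compare strata or transfers \cite{BSS,KS,SkSt,Sk}, and
several of our lemmas adapt known arguments. We name their sources where they occur.

We use no result of \cite{Sk}, and no matching or conjugacy theorem from the split case. Besides
standard algebra we quote two facts on simple strata, (S1) and (S2), and Stevens' basic properties
(C1)--(C4) of the semisimple characters of a split group. These suffice up to the end of
Section \ref{secChar}, so intertwining and conjugacy for simple characters is reproved as well. The theory of
transfers and simple endo-classes, (E1) and (E2), enters only afterwards, to express the result in terms of
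endo-classes.

Section \ref{secGraded} contains the graded linear algebra and Section \ref{secStrata} the criterion for
strata. In Section \ref{secChar} we prove the Sum Theorem and deduce matching and conjugacy.
Sections \ref{secEndo} and \ref{secPar} treat endo-classes and endo-parameters.

\section{Notation}

We write $d$ for the degree of $D$, and $o_D,\fp_D,\kappa_D$ for its valuation ring, valuation ideal and residue
field, and similarly for fields. Fix an unramified extension $L|F$ of degree $d$ in $D$ and a uniformizer
$\pi_D$ normalizing $L$. It induces an automorphism $\tau$ of $\kappa_D$ of order $d$. Let $V$ be a finite
dimensional right $D$-vector space, $A=\End_D(V)$ and $G=A^\times$. By an $E\otimes D$-module we mean such a space
with a $D$-linear action of the $F$-algebra $E$. Fix a character $\psi_F$ of $F$, trivial on $\fp_F$ but not on $o_F$,
and an extension $\psi_L$ to $L$ which is trivial on $\fp_L$. For $c\in A$ put $\psi_c(x)=\psi_F(\trd(c(x-1)))$, and
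likewise over $L$.

A lattice sequence $\Lambda$ is a decreasing sequence $(\Lambda_j)_{j\in\mathbb Z}$ of $o_D$-lattices in $V$ with
$\Lambda_j\pi_D=\Lambda_{j+e}$ for some $e\geq1$, the period. Direct sums are only formed for equal periods. Put
$\fa_k=\{x\in A: x\Lambda_j\subseteq\Lambda_{j+k}\text{ for all }j\}$, $\nu(x)=\sup\{k:x\in\fa_k\}$,
$P(\Lambda)=\fa_0^\times$ and $P_k(\Lambda)=1+\fa_k$ for $k\geq1$. The dual lattice
$\{x:\trd(x\fa_k)\subseteq\fp_F\}$ is $\fa_{1-k}$.

A subscript $L$ denotes extension of scalars to $L$ or $o_L$. Then $A_L=\End_L(V)$, and the filtration of $A_L$
defined by $\Lambda$ consists of the $(\fa_k)_L$. Extension of scalars commutes with sums, intersections
and preimages of lattices, and $X_L\cap A=X$ for a lattice $X\subseteq A$.

If $\theta$ is a function on a subgroup $H$, we put $(g.\theta)(h)=\theta(g^{-1}hg)$ on $gHg^{-1}$. We say that $g$
intertwines $\theta$ with $\theta'$ if $g.\theta$ and $\theta'$ agree where both are defined. The set of these $g$
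is $I(\theta,\theta')$, and $I(\theta)=I(\theta,\theta)$. The same words are used for isomorphisms $g:V\to V'$.

\section{Graded algebras and Embeddings}\label{secGraded}

\subsection{Graded algebras}

Fix $\Lambda$. For an $F$-subspace $X\subseteq A$ put $\gr X=\bigoplus_k(X\cap\fa_k)/(X\cap\fa_{k+1})$. This is a
free module of rank $\dim_FX$ over $\gr F=\kappa_F[\pi_F^{\pm1}]$. The \emph{leading term} $\bar x$ of $x\neq0$ is
its class in degree $\nu(x)$. If $\bar x$ is invertible, then $x$ is invertible and maps $\Lambda$ to a translate
of $\Lambda$, that is, $x$ normalizes $\Lambda$. A splitting basis for $\Lambda$ shows that
\[\gr A=\End_{\gr D}(\gr V),\qquad \gr V=\textstyle\bigoplus_j\Lambda_j/\Lambda_{j+1},\qquad
\gr D=\kappa_D[\pi_D^{\pm1};\tau].\]
So $\gr A$ becomes central simple over the fraction field $Q$ of $\gr F$.

Let $R$ be a graded $\gr F$-subalgebra of $\gr A$ and $Z(R)$ its centralizer. We have $R=(R\otimes Q)\cap\gr A$,
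because the non-zero homogeneous elements of $\gr F$ are units. We call $R$ \emph{simple} or \emph{semisimple} if
$R\otimes Q$ is. Suppose that $R$ is semisimple. By the double centralizer theorem $Z(R)$ is semisimple and
$Z(Z(R))=R$. Further $R$ has no non-zero nilpotent ideal, so by the graded Wedderburn theorem
\cite[Chapter 2]{TW} it is a product of endomorphism rings of graded vector spaces over graded division rings.
The primitive idempotents of degree $0$ are the projections onto homogeneous lines. Hence:
\begin{itemize}
\item[(W)] If $\epsilon,\epsilon'$ are primitive idempotents of $R_0$, then all non-zero homogeneous elements of the ring
$\epsilon R\epsilon$ are units. If they lie in the same simple factor, then $\epsilon'R\epsilon$ contains a homogeneous isomorphism
$\epsilon\gr V\to\epsilon'\gr V$.
\end{itemize}

A subalgebra $E=\prod_iE_i$ of $A$ which is a product of fields is called \emph{pure} if its primitive idempotents $1^i$ lie
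in $\fa_0$ and $E_i^\times$ normalizes $\Lambda^i=\Lambda\cap V^i$, where $V^i=1^iV$. We write $B=\prod_iB_i$ for its
centralizer, $\fb_k=B\cap\fa_k$, $o_E=\prod_io_{E_i}$, and $\kappa_E=\prod_i\kappa_{E_i}$ for the degree $0$ part of
$\gr E$.

\begin{lemma}\label{lemGr}
If $E$ is pure, then $\gr B=Z(\gr E)$ and $\gr E=Z(\gr B)$. The algebras $\gr B_i$ are simple.
\end{lemma}

\begin{proof}
The algebra $\gr E_i\otimes Q$ is a field of degree $[E_i:F]$. So its centralizer in $\gr\End_D(V^i)\otimes Q$
is simple, of dimension $\dim_FB_i$. Thus the inclusion $\gr B\subseteq Z(\gr E)$ is an equality.
\end{proof}

\subsection{Embeddings}

For finite extensions $E,E'$ of $F$, the tensor product of the three valuation filtrations on
$E\otimes_FE'\otimes_FD$ gives a lattice sequence for which both $E$ and $E'$ are pure. Every $E\otimes D$-module embeds in
a free one, so it also has a lattice sequence for which $E$ is pure.

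Let $E_D$ be the unramified subextension of $E|F$ of degree $\gcd(d,f(E|F))$. The next proposition is only needed
for the 1st Main Theorem. It is a graded version of the Skolem--Noether theorems of \cite{BG} and \cite[\S3]{BSS}.

\begin{proposition}\label{propSN}
Let $E$ be a field and let $V,V'$ be $E\otimes D$-modules, with lattice sequences $\Lambda,\Lambda'$ of the same period
for which $E$ is pure. Suppose that $\gr V\cong\gr V'$ as graded $\kappa_{E_D}\otimes\kappa_D$-modules. Then there is an
$E\otimes D$-isomorphism $g:V\to V'$ with $g\Lambda=\Lambda'$.
\end{proposition}

\begin{proof}
The ring $T=\kappa_E\otimes_{\kappa_F}\kappa_D$ and its subring $\kappa_{E_D}\otimes\kappa_D$ are both products of
$\gcd(d,f(E|F))$ fields. So they have the same idempotents, and $\gr V\cong\gr V'$ as graded $T$-modules.

The ring $R=\gr E\otimes_{\gr F}(\gr D)^{\rm op}$ is free over $T$ on the units $\rho_{a,b}=\pi_E^a\otimes\pi_D^b$,
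$a\in\mathbb Z$, $0\leq b<d$. Extend scalars to a finite field which splits $T$. A graded $R$-module is then spanned by
homogeneous $T$-eigenvectors $v$. Call the pair (degree, eigencharacter) the weight of $v$. The vectors $\rho_{a,b}v$ have
distinct weights: the character of $\kappa_D$ determines $b$, and then the degree determines $a$. So they form a basis of $Rv$,
and $Rv$ is a simple graded module whose isomorphism class depends only on the weight of $v$. Its multiplicity is therefore
the dimension of that weight space. Thus $\gr V\cong\gr V'$ as graded $R$-modules after extension of scalars, and hence before, by
Krull--Schmidt.

By Lemma \ref{lemGr} for $V\oplus V'$, such an isomorphism lifts to an $E\otimes D$-linear map $g$ with
$g\Lambda_j\subseteq\Lambda'_j$ for all $j$. These inclusions are equalities because $\gr g$ is bijective.
\end{proof}

\section{Semisimple Strata}\label{secStrata}

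\subsection{Definitions}

A \emph{stratum} is a triple $\Delta=[\Lambda,r,\beta]$ with $r\geq0$ and $\beta\in A$. We omit the customary entry $n$,
which for a semisimple stratum is $\max(r,-\nu(\beta))$. Changing $\beta$ modulo $\fa_{-r}$ gives an \emph{equivalent}
stratum. We put $\Delta(j+)=[\Lambda,r+j,\beta]$ and $E=F[\beta]$, with centralizer $B$. Decorations such as
$\Delta',\ti\Delta$ are inherited by $\beta,E,B$ and so on, and for an element $\gamma$ we write $E_\gamma,B_\gamma,\fb_{\gamma,k}$. A
decomposition of $V$ \emph{splits} $\Delta$ if its projections lie in $\fb_0$. Then $\Delta$ is the direct sum of its
restrictions to the summands. Put
\[N(k,l)=N_\beta(k,l)=\{x\in\fa_k:\ [\beta,x]\in\fa_l\},\qquad [\beta,x]=\beta x-x\beta .\]
This lattice depends only on $\beta$ modulo $\fa_{l-k}$.

The stratum is \emph{pure} if $E$ is a pure field. It is \emph{simple} if moreover either $\beta=0$, or
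$\nu(\beta)<-r$ and $N(0,-r)\subseteq\fb_0+\fa_1$. It is \emph{semisimple} if it is a direct sum of simple strata
$\Delta_i=[\Lambda^i,r,\beta_i]$, $i\in I$, its \emph{blocks}, no two of which have a sum equivalent to a pure stratum. In that case
$E=\prod_iE_i$ is pure. We quote:
\begin{itemize}
\item[(S1)] Every pure stratum is equivalent to a simple stratum \cite[Th\'eor\`eme 2.2]{Se3}.
\item[(S2)] Whether a pure stratum is simple depends only on $r$, the period of $\Lambda$ and the minimal polynomial
of $\beta$ \cite[Proposition 2.25]{Se1}.
\end{itemize}

\begin{definition}
The \emph{approximate centralizer} $\fg(\Delta)$ of a stratum $\Delta$ is the graded subalgebra of $\gr A$ whose
degree $k$ part is the image of $N(k,k-r)$.
\end{definition}

It depends only on the equivalence class of $\Delta$, and $\gr B\subseteq\fg(\Delta)\subseteq\fg(\Delta(1+))$. For an idempotent
$e\in\fb_0$ we have $\fg(\Delta|_{eV})=\bar e\,\fg(\Delta)\bar e$.

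\begin{lemma}\label{lemSimple}
\begin{enumerate}
\item If $\Delta$ is simple, then $\fg(\Delta)=\gr B$.
\item A direct sum $\Delta$ of simple strata $\Delta_i$ with $\fg(\Delta)=\prod_i\fg(\Delta_i)$ is semisimple.
\end{enumerate}
\end{lemma}

\begin{proof}
In degree $0$, assertion (i) is the definition. For degree $k$, add to $\Delta$ a copy in which $\Lambda$ is translated by $k$. The
sum is simple by (S2), and an off-diagonal block of its degree $0$ part gives the claim. By (i), (S1) and
Lemma \ref{lemGr}, the approximate centralizer of a pure stratum is simple. This gives (ii).
\end{proof}

\subsection{A criterion for semisimplicity}

\begin{theorem}\label{thmCriterion}
Let $\Delta$ be a stratum, split by $V=\bigoplus_jV^j$. Suppose that $\fg(\Delta)$ contains $\gr B'$, where $B'$ is the centralizer of some
pure subalgebra $E'$. Then $\Delta$ is equivalent to a semisimple stratum $\ti\Delta$, split by the same decomposition,
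such that $\fg(\Delta)=\gr\ti B$.
\end{theorem}

For the proof we need the tame corestriction \cite[\S1.3]{BK}. Let $E_\gamma=\prod_iE_{\gamma,i}$ be pure. Choose
$F$-linear forms $\lambda_i$ on the $E_{\gamma,i}$ which map the valuation ideal, but not the valuation ring, into $\fp_F$, and put
$\lambda=\sum_i\lambda_i\circ\trd_{B_{\gamma,i}}$. On each factor of $B_\gamma$ the filtration $(\fb_{\gamma,k})$ is that of a lattice
sequence \cite[Th\'eor\`eme 1.4]{SS4}, so the dual of $\fb_{\gamma,k}$ with respect to $\lambda(xy)$ is $\fb_{\gamma,1-k}$. Define
$s:A\to B_\gamma$ by
\[\trd(ab)=\lambda(s(a)b),\qquad a\in A,\ b\in B_\gamma .\]
It is a $B_\gamma$-bimodule map, and by duality $\ker s=[\gamma,A]$ and $s(\fa_k)=\fb_{\gamma,k}$. The following lemma is a graded form of
the exact sequences of \cite[\S1.4]{BK}.

\begin{lemma}\label{lemDerived}
Suppose that $E_\gamma$ is pure and $\fg([\Lambda,r+1,\gamma])=\gr B_\gamma$. Let $c\in\fa_{-r-1}$, and let $\delta$ be the class of
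$s(c)$ in degree $-r-1$. Then $\fg([\Lambda,r,\gamma+c])$ is the centralizer of $\delta$ in $\gr B_\gamma$, that is, it equals
$Z((\gr E_\gamma)[\delta])$.
\end{lemma}

\begin{proof}
Both algebras lie in $\gr B_\gamma$. The class of $x\in\fb_{\gamma,k}$ lies in the first one if and only if
\[[c,x]+[\gamma,y]\in\fa_{k-r}\]
for some $y\in\fa_{k+1}$. It lies in the second one if and only if $s([c,x])\in\fb_{\gamma,k-r}$, that is, if and only if the same
relation holds for some $y\in A$. Such a $y$ satisfies $[\gamma,y]\in\fa_{k-r-1}$. If $\nu(y)\leq k$, then
$\bar y\in\fg([\Lambda,r+1,\gamma])=\gr B_\gamma$, and we can increase $\nu(y)$ by subtracting an element of $B_\gamma$. So $y$ can
be taken in $\fa_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmCriterion}]
We use descending induction on $r$. If $\beta\in\fa_{-r}$, take $\ti\beta=0$.

\emph{Step 1: $\fg=\fg(\Delta)$ is semisimple.} The hypothesis holds for $\Delta(1+)$. So by induction $\beta=\gamma+c$ as in
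Lemma \ref{lemDerived}, and $\fg=Z(R)$ with $R=(\gr E_\gamma)[\delta]$. Now
\[R\subseteq Z(\fg)\subseteq Z(\gr B')=\gr E'.\]
Hence $R$ is commutative and reduced. So $R$ is semisimple, and so is $\fg$.

\emph{Step 2: construction of $\ti\Delta$.} The order $N(0,-r)$ contains the projections onto the $V^j$, and maps onto $\fg_0$ with
topologically nilpotent kernel. So we can write these projections as sums of orthogonal idempotents $e_a\in N(0,-r)$
whose images are primitive in $\fg_0$. (Lifting idempotents is also the method of \cite[Theorem 6.16]{SkSt}.) As
$\beta-\sum_ae_a\beta e_a=\sum_a[\beta,e_a]e_a$ lies in $\fa_{-r}$, we may assume $\beta=\bigoplus_a\beta_a$ with
$\beta_a\in\End_D(e_aV)$.

A non-zero element of $F[\beta_a]$ has its leading term in $\bar e_a\fg\bar e_a$. By (W) it is invertible and normalizes
$e_a\Lambda$. So $[e_a\Lambda,r,\beta_a]$ is pure, and by (S1) we may assume that it is simple.

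In each simple factor of $\fg$ fix one $\bar e_a$, and let $\bar e_b$ be any other idempotent of our family in that factor. Lift the isomorphism given by (W), of degree $k$ say, to
$x\in e_bN(k,k-r)e_a$. Then $x$ maps $e_a\Lambda$ onto a translate of $e_b\Lambda$, and $\beta_b\equiv x\beta_ax^{-1}$ modulo $\fa_{-r}$.
Replace $\beta_b$ by $x\beta_ax^{-1}$. Now the summands belonging to the $i$th simple factor add up to a pure stratum $\ti\Delta_i$, which is
simple by (S2), and $\fg=\prod_i\fg(\ti\Delta_i)$. By Lemma \ref{lemSimple} the stratum $\ti\Delta=\bigoplus_i\ti\Delta_i$ is as required.
\end{proof}

\begin{corollary}\label{corStrata}
A stratum $\Delta$ is semisimple if and only if $E$ is pure, every component $\beta_i$ is zero or has $\nu(\beta_i)<-r$, and
$\fg(\Delta)=\gr B$.
\end{corollary}

\begin{proof}
The conditions are sufficient by Lemma \ref{lemSimple}(ii). If $\Delta$ is semisimple, apply the theorem with $E'=E$ and the
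decomposition into blocks $V^i$. The corner of $\gr\ti B$ cut out by $1^i$ is $\fg(\Delta_i)=\gr B_i$, which is simple. So $V^i$ lies in one
block of $\ti\Delta$. No two $V^i$ lie in the same block, since $\Delta$ is semisimple. Hence $\fg(\Delta)=\gr\ti B=\prod_i\gr B_i$.
\end{proof}

Let $\Delta$ be semisimple. The conditions of the corollary pass to the stratum $\Delta\otimes L$ in $A_L$, to direct summands of $\Delta$, and
to smaller $r$. So all these strata are semisimple. By the theorem, each $\Delta(j+)$ is equivalent to a semisimple stratum. Finally, the corollary gives
\begin{equation}\label{eqN}
N(k,l)=\fb_k+N(k+1,l)\qquad\text{for } l\geq k-r.
\end{equation}

\section{Semisimple characters}\label{secChar}

\subsection{Definitions}

For a semisimple stratum $\Delta=[\Lambda,r,\beta]$ and $t\geq1$ put
\[\fh^t(\beta)=\sum_{k\geq t}N(k,1-k),\qquad \fj^t(\beta)=\sum_{k\geq t}N(k,-k),\qquad \fs(\Delta)=N(1,-r)+\fj^1(\beta),\]
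and $H^t=1+\fh^t(\beta)$, $H(\Delta)=H^{r+1}$, $S(\Delta)=1+\fs(\Delta)$.

These are the usual groups. Indeed, $\fh^t(0)=\fj^t(0)=\fa_t$. For $\beta\neq0$ let $q$ be minimal such that $[\Lambda,q,\beta]$ is not
semisimple, and let $[\Lambda,q,\gamma]$ be an equivalent semisimple stratum. For $k-l\geq q$ we have $N_\beta(k,l)=N_\gamma(k,l)$, and for $k-l<q$ we can
apply \eqref{eqN} to $[\Lambda,q-1,\beta]$. This yields the usual recursion
\[\fh^t(\beta)=\fb_t+\fh^{\max(t,\lfloor q/2\rfloor+1)}(\gamma),\qquad
\fj^t(\beta)=\fb_t+\fj^{\max(t,\lfloor (q+1)/2\rfloor)}(\gamma).\]
In particular $H^t=H^1\cap P_t(\Lambda)$. In the same way $S(\Delta)$ is the product of $1+\fb_1$ with the group
$1+N(q-r,-r)+\fj^{\lfloor(q+1)/2\rfloor}(\beta)$ of \cite{St05}.

The Leibniz rule gives $N(k,l)N(k',l')\subseteq N(k+k',\min(k+l',k'+l))$, and therefore
\begin{equation}\label{eqBimodule}
\fs(\Delta)\fh^t(\beta)+\fh^t(\beta)\fs(\Delta)\subseteq\fh^{t+1}(\beta)\qquad\text{if } r\leq2t-1.
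\end{equation}

\subsubsection{Split case}

Let $D=F$. The set $\Ch(\Delta)$ of semisimple characters of $H(\Delta)$ is defined in \cite[Definition 3.13]{St05} and
\cite[Definition 9.5]{SkSt}. For $\beta=0$ it consists of the trivial character. We write $\theta(1+)$ for the restriction of
$\theta\in\Ch(\Delta)$ to $H^{r+2}$. We use the definition only through the following properties.
\begin{itemize}
\item[(C1)] If $[\Lambda,r+1,\gamma]$ is semisimple and equivalent to $\Delta(1+)$, then
$\Ch(\Delta)=\psi_{\beta-\gamma}\Ch([\Lambda,r,\gamma])$, and $\theta\mapsto\theta(1+)$ maps $\Ch(\Delta)$ onto $\Ch([\Lambda,r+1,\gamma])$.
\item[(C2)] If $V=\bigoplus_jV^j$ splits $\Delta$, then $H(\Delta)$ has an Iwahori decomposition for every ordering of the $V^j$. Each
$\theta\in\Ch(\Delta)$ is trivial on the unipotent factors, and its restriction $\theta|_{V^j}$ lies in $\Ch(\Delta|_{V^j})$.
\item[(C3)] $S(\Delta)$ normalizes every $\theta\in\Ch(\Delta)$, and $I(\theta)=S(\Delta)B^\times S(\Delta)$.
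\item[(C4)] If $\Delta(1+)$ is semisimple, then every $u\in S(\Delta(1+))$ normalizes $H(\Delta)$, and
$u.\theta=\theta\psi_{u\beta u^{-1}-\beta}$ for $\theta\in\Ch(\Delta)$.
\end{itemize}
Property (C2) is \cite[Proposition 5.5]{St08}. The others are the semisimple versions of \cite[(3.3.18)--(3.3.21), (3.3.2), (3.3.9)]{BK}; see
\cite[\S3]{St05}, in particular 3.14, 3.16 and 3.22, and \cite[\S9]{SkSt}. These papers assume odd residue characteristic for the sake of classical
groups. As in \cite{Sk}, we only use their results on general linear groups, where this assumption plays no role.

Sometimes (C1) is stated only for $\gamma$ commuting with the idempotents $1^i$ of $E$. This is no restriction. By Corollary \ref{corStrata} the $1^i$ are
congruent modulo $\fa_1$ to orthogonal idempotents $e_i\in\fb_{\gamma,0}$. Then $u=\sum_i1^ie_i$ lies in $S([\Lambda,r+1,\gamma])$ and $u\gamma u^{-1}$
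commutes with the $1^i$. By (C3) and (C4), the statement for $u\gamma u^{-1}$ gives the one for $\gamma$.

\subsubsection{General case}

Following \cite{Sk}, we define $\Ch(\Delta)$ as the set of restrictions to $H(\Delta)=H(\Delta\otimes L)\cap G$ of the elements of $\Ch(\Delta\otimes L)$. For simple $\Delta$
these are the simple characters of \cite{Se1,SS4}. By restriction, (C1), (C2) and the inclusion $B^\times\subseteq I(\theta)$ hold for all $D$. The
restrictions of $\theta$ to the blocks are denoted by $\theta_i\in\Ch(\Delta_i)$.

\subsection{Intertwining}

We need to control the intertwining of a twist $\theta\psi_c$ before we know that it is semisimple. The proof combines two standard arguments, descent
from $L$ and passage to the derived stratum; compare \cite{Se1}, \cite[\S9]{SkSt} and \cite[\S5]{Sk}.

\begin{proposition}\label{propInt}
Let $[\Lambda,r+1,\gamma]$ be a semisimple stratum in $A$, $\theta_L\in\Ch([\Lambda,r,\gamma]\otimes L)$ and $c\in\fa_{-r-1}$. Put
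$\chi_L=\theta_L\psi_c$, and let $\chi$ be its restriction to $G$. If $g\in G$ intertwines $\chi$, then
\begin{enumerate}
\item $g$ intertwines $\chi_L$, and
\item $\bar g\in\fg([\Lambda,r,\gamma+c])$.
\end{enumerate}
\end{proposition}

By (C1), every element of every $\Ch(\Delta\otimes L)$ has the form $\chi_L$, with $\gamma+c=\beta$.

\begin{proof}
(i) We use descending induction on $r$. The element $g$ intertwines $\theta_L(1+)$. This is clear if $\gamma=0$, and otherwise it follows from the
induction hypothesis. So by (C3)
\[g=uxv,\qquad x\in B_{\gamma,L}^\times,\quad u,v\in S:=S([\Lambda,r+1,\gamma]\otimes L).\]
The function $\phi=\theta_L/\psi_\gamma$ is fixed by $S$, by (C4), and it is intertwined by $x$. Hence it is intertwined by $g$. Now $\chi_L=\phi\psi_{\gamma+c}$.
So, writing $\fh=\fh^{r+1}(\gamma)$, the assumption on $g$ says that
\[\trd\big((g(\gamma+c)g^{-1}-(\gamma+c))y\big)\in\fp_F\qquad\text{for all } y\in\fh\cap g\fh g^{-1}.\]
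This condition is linear in $y$, so it persists over $o_L$, where it says that $g$ intertwines $\chi_L$.

(ii) Put $K=1+(\fb_{\gamma,r+1})_L$. We claim that $w.\chi_L=\chi_L$ on $K$ for all $w\in S$. By (C4) we have $w.\chi_L=\chi_L\psi_a$ with
$a=w\gamma w^{-1}-\gamma$, and $\psi_a$ is trivial on $1+\fh^{r+2}(\gamma)_L$ by (C3). For $1+b\in K$ we have $b-wb\in\fh^{r+2}(\gamma)_L$ by
\eqref{eqBimodule}, and $\trd(awb)=\trd([w,\gamma]b)=0$. So $\psi_a(1+b)=1$, as claimed.

By (i), $x$ intertwines $v.\chi_L$ with $u^{-1}.\chi_L$. So it intertwines $\chi_L|_K$, and hence $\psi_c|_K$. By duality
\[xs(c)x^{-1}-s(c)\in(\fb_{\gamma,-r})_L+x(\fb_{\gamma,-r})_Lx^{-1}.\]
Thus $\nu([x,s(c)])\geq\nu(x)-r$. So $\bar g=\bar x$ commutes with $\delta$ and with $\gr E_\gamma$, and Lemma \ref{lemDerived} applies.
\end{proof}

\begin{corollary}\label{corInt}
Let $\theta\in\Ch(\Delta)$ and $g\in I(\theta)$.
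\begin{enumerate}
\item We have $g=ubv$ with $u,v\in S(\Delta\otimes L)$ and $b\in B_L^\times$.
\item For $x\in o_E$ we have $gxg^{-1}-x\in g\fa_1g^{-1}+\fa_1$.
\item The subalgebra $\gr E$ of $\gr A$ depends only on $\theta$ and $\Lambda$. In particular so do $\kappa_E$, $[E:F]$ and the number of blocks.
\end{enumerate}
\end{corollary}

\begin{proof}
Assertion (i) follows from Proposition \ref{propInt}(i) and (C3). It gives $g(v^{-1}xv)g^{-1}=uxu^{-1}$, which implies (ii) over $o_L$, and hence over $o_F$.
By (i) and the density of $B^\times\subseteq I(\theta)$ in $B$, the leading terms of the elements of $I(\theta)$ span $\gr B$. As $\gr E=Z(\gr B)$, we get (iii).
\end{proof}

\subsection{Equality of semisimple characters}

The argument for the first part of the next lemma is that of \cite[(3.5.9)]{BK}.

\begin{lemma}\label{lemRigid}
Let $\theta\in\Ch([\Lambda,r,\beta])$ and $\theta'\in\Ch([\Lambda,r,\beta'])$.
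\begin{enumerate}
\item If $\theta(1+)=\theta'(1+)$, then $\theta$ and $\theta'$ have the same domain.
\item If $1\in I(\theta,\theta')$, then $\theta=\theta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $t=r+1$. Choose semisimple strata $[\Lambda,2t-1,\gamma]$ and $[\Lambda,2t-1,\gamma']$ with $\gamma\equiv\beta$ and $\gamma'\equiv\beta'$ modulo $\fa_{1-2t}$. By the
definition of $\fh^t$ and \eqref{eqN},
\[\fh^t(\beta)=\fh^t(\gamma)=\fb_{\gamma,t}+\fh^{t+1}(\beta),\]
and likewise for $\beta'$. As $2t\geq r+2$, the characters $\theta,\theta'$ have the same restriction to $H^{2t}$. By (C1) it is a semisimple character for both
chosen strata. An element $x\in B_\gamma^\times\cap\fa_t$ intertwines it. So Corollary \ref{corInt}(i), for $\gamma'$, gives $x=ubv$ with
$b\in(\fb_{\gamma',t})_L$, and \eqref{eqBimodule} gives $x\in\fh^t(\gamma')$. These $x$ are dense in $\fb_{\gamma,t}$, and $\fh^{t+1}(\beta)=\fh^{t+1}(\beta')$. Hence
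$\fh^t(\beta)\subseteq\fh^t(\beta')$, and equality follows by symmetry.

(ii) This follows from (i) by descending induction, since for large $t$ both characters restrict to the trivial character of $P_t(\Lambda)$.
\end{proof}

\subsection{Sums of semisimple characters}

\begin{theorem}[\textbf{Sum Theorem}]\label{thmSum}
Let $\theta_j\in\Ch([\Lambda^j,r,\beta_j])$ be finitely many semisimple characters on spaces $V^j$, with $\Lambda^j$ of the same period, and put
$\Lambda=\bigoplus_j\Lambda^j$. Then there are a semisimple stratum $\ti\Delta=[\Lambda,r,\ti\beta]$ split by $\bigoplus_jV^j$ and
$\ti\theta\in\Ch(\ti\Delta)$ such that $\ti\theta|_{V^j}=\theta_j$ for all $j$. The character $\ti\theta$ is unique. We call it the \emph{sum} of the $\theta_j$.
\end{theorem}

\begin{proof}
By (C2) and the uniqueness of Iwahori factorizations, two such characters agree where both are defined. So they are equal by Lemma \ref{lemRigid}(ii).

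For the existence we use descending induction on $r$. If all $\beta_j$ vanish, take $\ti\beta=0$. Otherwise the $\theta_j(1+)$ have a sum, attached to a semisimple
stratum $[\Lambda,r+1,\gamma]$ with $\gamma=\bigoplus_j\gamma_j$. Extend it to $\theta_0\in\Ch([\Lambda,r,\gamma])$, using (C1). By Lemma \ref{lemRigid}(i) the characters
$\theta_0|_{V^j}$ and $\theta_j$ have the same domain. Their quotient extends to a character of $P_{r+1}(\Lambda^j)/P_{r+2}(\Lambda^j)$, so
\[\theta_j=(\theta_0|_{V^j})\,\psi_{c_j}\qquad\text{for some } c_j\in\fa_{-r-1}\cap\End_D(V^j).\]
This character is intertwined by $B_{\beta_j}^\times$. So Proposition \ref{propInt}(ii) gives
$\gr B_{\beta_j}\subseteq\fg([\Lambda^j,r,\gamma_j+c_j])$. With $c=\bigoplus_jc_j$ we obtain
\[\fg([\Lambda,r,\gamma+c])\supseteq\gr\textstyle\prod_jB_{\beta_j},\]
and $\prod_jB_{\beta_j}$ is the centralizer of the pure algebra $\prod_jF[\beta_j]$. By Theorem \ref{thmCriterion}, the stratum $[\Lambda,r,\gamma+c]$ is equivalent to a
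semisimple stratum $\ti\Delta$ split by $\bigoplus_jV^j$. By (C1), $\ti\theta=\theta_0\psi_c=\theta_0\psi_{\ti\beta-\gamma}$ lies in $\Ch(\ti\Delta)$.
\end{proof}

\subsection{Matching theorem}\label{subsecMatching}

Let $\theta\in\Ch(\Delta)$ and $\theta'\in\Ch(\Delta')$ be semisimple characters of $G$, with $r=r'$ and with $\Lambda,\Lambda'$ of the same period. We write $V'$ for the copy of
$V$ which carries $\Delta'$.

\begin{theorem}[\textbf{Matching Theorem}]\label{thmMatching}
Suppose that $\theta$ and $\theta'$ intertwine.
\begin{enumerate}
\item There is exactly one bijection $\zeta:I\to I'$ such that, for every $i$, some $D$-isomorphism $V^i\to V'^{\zeta(i)}$ intertwines $\theta_i$ with
$\theta'_{\zeta(i)}$.
\item There is an isomorphism $\bar\zeta:\kappa_E\to\kappa_{E'}$ which is induced by every $g\in I(\theta,\theta')$, in the following sense. For $x\in o_E$ and $x'\in o_{E'}$,
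it maps the class of $x$ to the class of $x'$ if and only if $gxg^{-1}-x'\in g\fa_1g^{-1}+\fa'_1$.
\end{enumerate}
\end{theorem}

For the proof we need two lemmas. The first one puts both characters on one stratum.

\begin{lemma}\label{lemCommon}
There are a semisimple stratum $\ti\Delta=[\Lambda\oplus\Lambda',r,\ti\beta]$ split by $V\oplus V'$ and $\ti\theta\in\Ch(\ti\Delta)$ with restrictions $\theta$ and $\theta'$, such that
$\ti E|_V$ has the same idempotents and the same residue algebra as $E$, and likewise for $\ti E|_{V'}$ and $E'$.
\end{lemma}

\begin{proof}
Let $\ti\theta\in\Ch(\ti\Delta)$ be the sum of all the $\theta_i$ and $\theta'_{i'}$. Both $\ti\theta|_V$ and $\theta$ are sums of the $\theta_i$, so they are equal. By
Corollary \ref{corInt}(iii), the algebras $\ti E|_V$ and $E$ have the same residue algebra in $\fa_0/\fa_1$. Their idempotents are therefore congruent in pairs. They also commute, since the $V^i$ split
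$\ti\Delta|_V$, and commuting congruent idempotents are equal. The same applies to $V'$.
\end{proof}

\begin{lemma}\label{lemModules}
Let $\ti\Delta$ be any semisimple stratum split by $V\oplus V'$, and let $\theta,\theta'$ be the restrictions of $\ti\theta\in\Ch(\ti\Delta)$. Let $g:V\to V'$ be a $D$-isomorphism.
\begin{enumerate}
\item If $g$ is $\ti E$-linear, then it intertwines $\theta$ with $\theta'$.
\item If $g$ intertwines $\theta$ with $\theta'$, then $V\cong V'$ as $\ti E\otimes D$-modules, and
\begin{equation}\label{eqCong}
g(x|_V)g^{-1}-x|_{V'}\in g\fa_1g^{-1}+\fa'_1\qquad\text{for all }x\in o_{\ti E}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w=\left(\begin{smallmatrix}0&g^{-1}\\ g&0\end{smallmatrix}\right)$. By (C2), both $\ti\theta$ and $w.\ti\theta$ have Iwahori decompositions for $V\oplus V'$, with diagonal parts
$\theta\otimes\theta'$ and $(g^{-1}.\theta')\otimes(g.\theta)$. So $g\in I(\theta,\theta')$ if and only if $w\in I(\ti\theta)$. If $g$ is $\ti E$-linear, then $w\in\ti B^\times$, which gives (i).

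In (ii), the $V'$-diagonal block of Corollary \ref{corInt}(ii) for $w$ is \eqref{eqCong}. So $x|_V+a$ is conjugate to $x|_{V'}+a'$ for some $a\in\fa_1$ and $a'\in\fa'_1$. Hence the
$F$-linear maps $x|_V$ and $x|_{V'}$ have the same characteristic polynomial modulo $\fp_F$. For a primitive idempotent $x$ of $\ti E$ this says that $xV$ and $xV'$ have the same
dimension. So they are isomorphic modules over the simple algebra $x\ti E\otimes D^{\rm op}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMatching}]
Take $\ti\Delta$ and $\ti\theta$ from Lemma \ref{lemCommon}. By Lemma \ref{lemModules}(ii), $V\cong V'$ as $\ti E\otimes D$-modules. So the blocks of $\ti\Delta$ are the spaces
$V^i\oplus V'^{\zeta(i)}$ for a bijection $\zeta$, and $V^i\cong V'^{i'}$ as $\ti E\otimes D$-modules if and only if $i'=\zeta(i)$. Now Lemma \ref{lemModules}, applied to the restriction of
$\ti\theta$ to $V^i\oplus V'^{i'}$, gives (i).

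Let $\bar\zeta$ be the composite of the isomorphisms $\kappa_E\cong\kappa_{\ti E}\cong\kappa_{E'}$ given by restriction. The ``only if'' part of (ii) is \eqref{eqCong}. For the ``if'' part it
remains to note that an element of $o_{E'}\cap(g\fa_1g^{-1}+\fa'_1)$ is congruent modulo $\fa'_1$ to a topologically nilpotent element, so that its class in $\kappa_{E'}$ is zero.
\end{proof}

\subsection{Intertwining and Conjugacy}

We keep the notation of \S\ref{subsecMatching} and put $E_D=\prod_i(E_i)_D$.

\begin{theorem}[\textbf{1st Main Theorem}]\label{thmFirst}
Suppose that $\theta$ and $\theta'$ intertwine. Let $t\in G$ map $\Lambda$ to a translate of $\Lambda'$ and each $V^i$ to $V'^{\zeta(i)}$, and suppose that conjugation by $t$ agrees with
$\bar\zeta$ on $\kappa_{E_D}$. Then there is $g\in tP(\Lambda)$ such that $g.\theta=\theta'$ and $g.\theta_i=\theta'_{\zeta(i)}$ for all $i\in I$.
\end{theorem}

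\begin{proof}
Translating $\Lambda'$ changes neither the $\fa'_k$ nor $\Ch(\Delta')$, so we may assume $t\Lambda=\Lambda'$. Take $\ti\Delta$ as in the previous proof, and let $\ti E_i$ be the field acting on
$V^i\oplus V'^{\zeta(i)}$. By the description of $\bar\zeta$, the element $t$ induces an isomorphism $\gr V^i\to\gr V'^{\zeta(i)}$ of graded $\kappa_{(\ti E_i)_D}\otimes\kappa_D$-modules. So
Proposition \ref{propSN} provides an $\ti E\otimes D$-isomorphism $g:V\to V'$ with $g\Lambda=\Lambda'$. In particular $g\in tP(\Lambda)$ and $gV^i=V'^{\zeta(i)}$. It conjugates $\ti\Delta|_V$ to
$\ti\Delta|_{V'}$, so $g.\theta$ and $\theta'$ have the same domain. They agree by Lemma \ref{lemModules}(i).
\end{proof}

\section{Endo-classes}\label{secEndo}

From now on all strata and characters are \emph{full}, that is, $r=0$. Replacing $\Lambda$ by $j\mapsto\Lambda_{\lceil j/a\rceil}$ multiplies the period by $a$ and changes neither $\Ch(\Delta)$ nor
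the transfer maps below (\cite[Lemma 2.2]{BSS}, \cite[\S2.3]{KS}). So we can assume that any finitely many lattice sequences have the same period. We recall the simple endo-classes of \cite{BH,BSS}.
\begin{itemize}
\item[(E1)] Let $[\Lambda,0,\beta]$ be simple with $\beta\neq0$. Any embedding of $F[\beta]$ in a central simple $F$-algebra, with a lattice sequence $\Gamma$ for which it is pure, gives a simple stratum $[\Gamma,0,\beta]$ and a
\emph{transfer} bijection $\Ch([\Lambda,0,\beta])\to\Ch([\Gamma,0,\beta])$. Transfer is transitive \cite[\S1.2]{BSS}, and restriction to a direct summand is a transfer \cite[Th\'eor\`eme 2.17]{SS4}.
\item[(E2)] Two such simple characters are \emph{endo-equivalent} if they have the same degree $[F[\beta]:F]$ and have transfers to a common lattice sequence which intertwine. This is an equivalence relation, and if it holds, then
any transfers to a common lattice sequence intertwine \cite[Definition 1.10, Theorem 1.11, Corollary 8.3]{BSS}.
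\end{itemize}
The characters with $\beta=0$ form one further class, of degree $1$. By (C1) they are the only trivial ones. We write $\mathcal E$ for the set of all these \emph{endo-classes}.

\begin{proposition}\label{propEndo}
In a sum of simple characters, each summand lies in a single block. Two summands lie in the same block if and only if they are endo-equivalent.
\end{proposition}

\begin{proof}
By Corollary \ref{corInt}(iii), the number of blocks does not depend on the choice of $\beta$. This gives the first assertion. Call two simple characters on $D$-spaces \emph{linked} if their sum has one block. By the
uniqueness of sums, two summands of any sum lie in the same block if and only if they are linked. In particular linkage is an equivalence relation.

A sum of trivial characters is trivial, and a trivial character is linked to no other kind. So we only consider non-trivial characters. If $\theta_1,\theta_2$ are linked, they are restrictions of a character attached to a simple stratum
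$\ti\Delta$. As characters for the restrictions of $\ti\Delta$ they are transfers of each other, by (E1). Passing from their original strata to these does not change their endo-classes, since it does not change their degrees. So they are endo-equivalent.

Conversely, let $\theta_1,\theta_2$ be endo-equivalent. Let $\eta_1,\eta_2$ be their transfers to a common lattice sequence on $E_1\otimes_FE_2\otimes_FD$. These intertwine by (E2), so they are linked by Lemma \ref{lemModules}(ii).
Finally $\theta_k$ and $\eta_k$ are linked, because by (E1) both are restrictions of the transfer of $\theta_k$ to the direct sum.
\end{proof}

\section{Endo-parameters}\label{secPar}

\begin{definition}
An \emph{endo-parameter for $G$} is a finitely supported map $f:\mathcal E\to\mathbb Z_{\geq0}$ such that $\sum_cf(c)\deg(c)=d\dim_DV$ and such that $d/\gcd(d,\deg(c))$ divides $f(c)$ for all $c$.
\end{definition}

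The second condition means that $d$ divides $f(c)\deg(c)$. Let $\theta\in\Ch(\Delta)$ be a full semisimple character of $G$. It is the sum of the $\theta_i$, so their endo-classes $c_i$ are distinct by Proposition \ref{propEndo}. Let $f_\theta(c_i)$
be the degree of the central simple $E_i$-algebra $B_i$, and $f_\theta(c)=0$ for all other $c$. By the double centralizer theorem
\begin{equation}\label{eqDeg}
f_\theta(c_i)\deg(c_i)=d\dim_DV^i .
\end{equation}
So $f_\theta$ is an endo-parameter for $G$.

\begin{theorem}[\textbf{2nd Main Theorem}]\label{thmSecond}
Intertwining is an equivalence relation on the full semisimple characters of $G$, and $\theta\mapsto f_\theta$ induces a bijection from the set of its classes onto the set of endo-parameters for $G$.
\end{theorem}

\begin{proof}
Given $\theta\in\Ch(\Delta)$ and $\theta'\in\Ch(\Delta')$, take $\ti\Delta$ from Lemma \ref{lemCommon}. By Proposition \ref{propEndo} its blocks correspond to the endo-classes in the union of the supports of $f_\theta$ and $f_{\theta'}$. By \eqref{eqDeg}, we have
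$f_\theta=f_{\theta'}$ if and only if every block meets $V$ and $V'$ in spaces of equal dimension, that is, if and only if $V\cong V'$ as $\ti E\otimes D$-modules. By Lemma \ref{lemModules} this holds if and only if $\theta$ and $\theta'$
intertwine. So $f_\theta$ does not depend on $\Delta$, intertwining is an equivalence relation, and the induced map is injective.

Let $f$ be an endo-parameter for $G$. For $c$ in its support, choose a simple character in $c$, with field $E_c$. The number $m_c=f(c)\deg(c)/d$ is an integer, and $[E_c:F]$ divides $m_cd$. So $E_c$ embeds in $\End_D(D^{m_c})$, and by (E1) the class $c$ contains
a character $\theta_c$ on $D^{m_c}$. As $\sum_cm_c=\dim_DV$, the sum $\theta$ of the $\theta_c$ is a full semisimple character of $G$. By Proposition \ref{propEndo} its block restrictions are the $\theta_c$, of class $c$, and \eqref{eqDeg} gives $f_\theta=f$.
\end{proof}

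\end{document}
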